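# The shape of a quasiperiodic potential limits the sharpness of the many-body localization crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that the many-body localization (MBL) crossover sharpens exponentially with the system size $L$ in quasiperiodic spin chains, but only linearly in random ones. In this work, we determine rigorously how sharp the crossover can be for a typical quasiperiodic potential. The shape of the potential is held fixed, only its phase is averaged over, and the ergodicity-breaking indicator is arbitrary. If the harmonics of the potential decay as $k^{-s}$, the crossover is at least $L^{-s}$ wide, up to logarithms. If they decay as $e^{-\rho k}$, a complete crossover sharpens at an exponential rate of at most $\rho/2$. The exponent $s$ and the rate $\rho/2$ are both optimal. Consequently, exponential sharpening is absent for almost every member of a family of arbitrarily weak, infinitely smooth deformations of the cosine potential. The results apply to Heisenberg and kicked Ising chains and do not assume that an MBL phase exists.

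## I. Introduction

Generic isolated many-body systems relax to equilibrium, as described by the eigenstate thermalization hypothesis (**ETH**) [1]. Strong inhomogeneity can arrest this relaxation and produce many-body localization (**MBL**) [2,3]. At finite size the two regimes are connected by a crossover, whose behavior in the thermodynamic limit is still debated [4]. The standard models have the form

$$
\hat H=\hat H_0+\sum_{j=1}^L h_j\sigma_j^z . \tag{1}
$$

For random disorder (**RD**), the fields $h_j$ are independent and uniform in $[-W,W]$. For a quasiperiodic (**QP**) potential [5,6],

$$
h_j=W\,v(\varphi+\theta_j),\qquad \theta_j=2\pi\kappa j, \tag{2}
$$

where $\kappa$ is irrational, $\varphi$ is a uniformly distributed phase, and the $2\pi$-periodic function $v$ is the *shape* of the potential. The usual choice is $v=\cos$.

QP chains show weaker sample-to-sample fluctuations [7,8] and weaker finite-size drifts [9] than RD chains. Falcão, Aramthottil, Sierant and Zakrzewski [10] found a further difference. For $L\le 20$, the maximal slope of the standard ergodicity-breaking indicators grows linearly with $L$ for RD. For the cosine potential it is fitted by $e^{\lambda L}$, with $\lambda\approx0.06$–$0.10$. A recent review [11] lists this exponential law among the features that distinguish QP systems.

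For RD, the sharpness is limited by the theorem of Chayes, Chayes, Fisher and Spencer [12], applied to MBL by Chandran, Laumann and Oganesyan [13]. That argument needs one independent random variable per site, whereas a QP chain has the single random variable $\varphi$. QP results are therefore compared with the heuristic Harris–Luck bound $\nu\ge1$ [14], or with renormalization group schemes [15]. We are not aware of a rigorous counterpart of Refs. [12,13] for a fixed QP potential.

Is exponential sharpening a consequence of quasiperiodicity, and what sets its rate?

In this work, we answer these questions for typical shapes. We prove that the smallest possible width of a complete crossover is, on a logarithmic scale, the amplitude of the harmonic of $v$ with index $k\approx L/2$. Exponential sharpening is thus possible for analytic shapes, with optimal rate equal to half the width of the strip of analyticity. It is impossible when the harmonics decay more slowly than exponentially. The exact cosine is an exceptional shape that our theorems do not decide, as we explain in Sec. V.

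## II. Models and Methods

We assume that $\kappa$ is badly approximable,

$$
c_\kappa=\inf_{n\ge1}n\|n\kappa\|>0,
$$

where $\|\cdot\|$ is the distance to the nearest integer. For the golden ratio $\kappa=(\sqrt5-1)/2$, one has $c_\kappa=(3-\sqrt5)/2$. We write $z=e^{2\pi i\kappa}$ and $\mathbf v_\varphi=(v(\varphi+\theta_j))_{j=1}^L$, and denote the average over $\varphi$ by $\langle\cdot\rangle$.

An *indicator* is any sequence of Borel functions $x_L(\varphi,\mathbf y)\in[0,1]$, $\mathbf y\in\mathbb R^L$. Its phase average is

$$
\overline x_L(W)=\langle x_L(\varphi,W\mathbf v_\varphi)\rangle,\qquad X(t)=\overline x_L(e^t). \tag{3}
$$

This covers the gap ratio, the half-chain entanglement entropy divided by its maximal value, and the Schmidt gap, averaged over any prescribed selection of eigenstates. It applies, in particular, to three models.

1. The chain (1)–(2), with arbitrary $\hat H_0$ and $v$ close to the cosine.
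2. The Heisenberg spin chain (**HSC**) in the exact cosine field, with exchange couplings $J_j=v(\varphi+\theta_j)$ and $v$ close to $1$.
3. The kicked Ising model (**KIM**) of Ref. [10], with its exact fields $h_j=\pi[1+\cos(\varphi+\theta_j)]$ and with $v$ close to $1$ in
$$
\hat U=e^{-i\sum_j g_j\sigma_j^x}\,e^{-i\sum_j(J_j\sigma^z_j\sigma^z_{j+1}+h_j\sigma_j^z)},\qquad J_j=g_j=v(\varphi+\theta_j)/W .
$$

In the last two models, $1/W$ plays the role of $W$ in Eq. (3). For the HSC this follows by dividing the Hamiltonian by $W$.

**Width of the crossover.** Fix $\ell\in(0,1]$. We say that $X$ has a crossover of *height* $\Delta$ and *width* $\delta<\ell$ if, for some $t_c=\ln W_c$ with $|t_c|\le L$,

$$
X(t_c-u)-X(t_c+u')\ge\Delta\qquad\text{for all }u,u'\in[\delta,\ell]. \tag{4}
$$

Increasing curves are treated by replacing $x_L$ with $1-x_L$. We denote by $\delta_L(\Delta)$ the infimum of such widths, and set it to $\ell$ if there is no crossover. Monotonicity of $X$ is not required, and $W_c$ may depend arbitrarily on $L$ and $v$. The exponential rate of sharpening is

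$$
\lambda(\Delta)=\limsup_{L\to\infty}L^{-1}\ln[1/\delta_L(\Delta)] .
$$

The width controls the slope $|\alpha_{\max}|$ of Ref. [10], which is obtained from a quintic fit between two levels of the indicator. The levels differ by $\Delta=0.8$ for the entanglement entropy and by $\Delta\approx0.12$ for the gap ratio. If each level is crossed once, the fitting interval has length $w\ge2W_c\delta_L(\Delta)$. By Markov's inequality for polynomials, a quintic with values in $[0,1]$ on that interval has slope at most $25/w$. Hence

$$
|\alpha_{\max}|\le \frac{13}{W_c\,\delta_L(\Delta)} . \tag{5}
$$

**Typical shapes.** Let $e_0=1$, and let $e_k=\sqrt2\cos k\theta$ and $e_{-k}=\sqrt2\sin k\theta$ for $k\geq1$. We consider

$$
v=v_0+\sum_{k\in\mathbb Z}a_{|k|}\,\xi_k\,e_k . \tag{6}
$$

Here $v_0\in L^2$ is any reference shape, the $\xi_k$ are independent standard Gaussians, and the amplitudes $a_k>0$ are nonincreasing and square summable. The amplitudes may be arbitrarily small. We put $\omega(k)=\ln(1/a_k)$.

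The idea of randomizing the shape is due to Chulaevsky [16], and Gaussian shapes were used by Chulaevsky and Sodin [17], in both cases to prove Anderson localization. Here the Gaussian measure only defines "almost every shape". The shape is the same for all $L$, $W$ and $\varphi$, and it is *not* averaged over in Eq. (3).

Constants $c,C>0$ are independent of $L$ and may change from line to line.

## III. The ETH-MBL crossover for a typical QP potential

Our main result is the following.

**Theorem 1.** *Fix an indicator and the parameters appearing below. For almost every shape (6), the following bounds hold for all sufficiently large $L$.*

*(a) Suppose that $a_k\ge\epsilon(1+k)^{-s}$ with $s>1/2$. Let $\eta>0$, and let $\mathcal W_L$ be any prescribed set of at most $L^B$ values of $W$. Then, for all $W,W'\in\mathcal W_L$,*

$$
|\overline x_L(W)-\overline x_L(W')|\le\eta+C(L\ln L)^s\,|\ln(W/W')| . \tag{7}
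$$

*Moreover, $\delta_L(\Delta)\ge c\,(L\ln L)^{-s}$ for any $\Delta\in(0,1]$.*

*(b) For any amplitudes and any $\Delta\in(0,1]$, with $b=1/\Delta+1/(2c_\kappa)$,*

$$
\ln\frac1{\delta_L(\Delta)}\le\frac2\Delta\,\omega(\lceil bL\rceil)+C\ln L . \tag{8}
$$

*(c) For any $b>1/2$ and $\eta>0$ there is $\Delta<1$, depending only on $\kappa$, $b$ and $\eta$, such that*

$$
\ln\frac1{\delta_L(\Delta)}\le(1+\eta)\,\omega(\lceil bL\rceil)+C\ln L . \tag{9}
$$

Two consequences are immediate:

$$
\omega(k)/k\to0\ \Longrightarrow\ \lambda(\Delta)=0\ \text{ for all }\Delta,
\qquad\quad
a_k=\epsilon e^{-\rho k}\ \Longrightarrow\ \lim_{\Delta\to1}\lambda(\Delta)\le\frac\rho2 . \tag{10}
$$

For example, take $v_0=\cos$ and $a_k=\epsilon e^{-\sqrt k}$. These shapes are infinitely differentiable, and they converge to the cosine with all derivatives as $\epsilon\to0$. For every $\epsilon>0$ and almost every such shape, none of the three standard indicators has an exponentially sharp crossover.

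### A. Self-averaging over the phase

Different phases sample $v$ at different points, so they see partly independent contributions from its high harmonics. The phase average then acts like an average over these harmonics, to which an argument of the type of Ref. [12] applies.

To make this precise, consider a band $|k|\le K$ of $N=2K+1$ harmonics. Define $A_\varphi:\mathbb R^N\to\mathbb R^L$ by

$$
(A_\varphi\xi)_j=\sum_{|k|\le K}\xi_ke_k(\varphi+\theta_j).
$$

The matrix $G=A_\varphi A_\varphi^{T}$ has entries $\sum_{|k|\le K}z^{k(j-j')}$ and does not depend on $\varphi$. When $G$ is invertible, $P_\varphi=A_\varphi^TG^{-1}A_\varphi$ is the orthogonal projector onto the combinations of harmonics that the sample with phase $\varphi$ can detect. For $p>1$ and $\Gamma>0$, we call the band *$(p,\Gamma)$-admissible* if

$$
G\ge\Gamma,\qquad\langle P_\varphi\rangle\le1/p .
$$

We use four lemmas, proved in the Appendices.

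**Lemma 1.** *(i) If $p>1$ and $N\ge(p+1/c_\kappa)L$, the band is $(p,pL)$-admissible. (ii) For each $b\in(1/2,1]$ there are $p>1$ and $\Gamma>0$ such that the band with $K=\lceil bL\rceil$ is $(p,\Gamma)$-admissible for all large $L$.*

**Lemma 2.** *Let $\xi\in\mathbb R^N$ be a standard Gaussian vector and let $\langle P_\varphi\rangle\le1/p$. If $f_\varphi(\xi)$ is bounded, jointly measurable, and depends on $\xi$ only through $P_\varphi\xi$, then*

$$
\ln\mathbb E\,e^{p\langle f_\varphi\rangle}\le p\,\langle\ln\mathbb E\,e^{f_\varphi}\rangle .
$$

**Lemma 3.** *Let $Y\in\mathbb R^L$ be Gaussian with mean $\mu$ and covariance $\Sigma>0$, and put $R^2=2L+\mu^T\Sigma^{-1}\mu$. (i) If $0\le f\le1$, then $|\partial_t\mathbb Ef(e^tY)|\le R/2$. (ii) If $f\ge0$, then $\mathbb Ef(Y)\le13R\int_{-1}^1\mathbb Ef(e^uY)\,du$.*

**Lemma 4.** *For measurable $x:\mathbb R\to[0,1]$ and $0<\delta<\ell$, define*

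$$
S(t)=\int_\delta^\ell\frac{x(t-u)-x(t+u)}{u}\,du .
$$

*Then $|S(t)-S(t')|\le2|t-t'|/\delta$. For $0<\beta<1$ and any interval $I$ of length $|I|\ge\ell$, one has $\int_Ie^{\beta S(t)}dt\le C_\beta|I|$, where $C_\beta$ depends only on $\beta$.*

Together they control a fixed shape perturbed by a single flat band.

**Proposition.** *Let $v=v_*+a\sum_{|k|\le K}\xi_ke_k$, where $v_*\in L^2$ is fixed and the band is $(p,\Gamma)$-admissible. With $\|v_*\|_2^2=\langle v_*(\varphi)^2\rangle$, put*

$$
R^2=2L+\frac{L\|v_*\|_2^2}{\Gamma a^2}.
$$

*(i) The function $M(t)=\mathbb EX(t)$ has Lipschitz constant at most $R/2$, and for each $t$,*

$$
\mathbb P(|X(t)-M(t)|>\eta)\le2e^{-2p\eta^2}. \tag{11}
$$

*(ii) For $0<\beta<1$ and $0<\delta<\ell$, with $C=C(p,\beta,\ell)$,*

$$
\mathbb P(\delta_L(\Delta)<\delta)\le C\,L\,R^{\,p-1}\,\delta^{\,p\beta\Delta-1}. \tag{12}
$$

*Proof.* For fixed $\varphi$, the vector $\mathbf v_\varphi$ is Gaussian with covariance $a^2G$. It depends on $\xi$ only through $P_\varphi\xi$, because $A_\varphi P_\varphi=A_\varphi$. The squared norm of its mean has phase average $L\|v_*\|_2^2$. Its constant $R_\varphi$ in Lemma 3 therefore satisfies $\langle R_\varphi\rangle\le R$.

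(i) The Lipschitz bound follows from Lemma 3(i). Next, apply Lemma 2 to $f_\varphi=(\tau/p)\,x_L(\varphi,e^t\mathbf v_\varphi)$ with $\tau\in\mathbb R$. Hoeffding's lemma for a variable in $[0,1]$ gives

$$
\ln\mathbb Ee^{\tau X(t)}\le\tau M(t)+\frac{\tau^2}{8p}.
$$

The Chernoff bound with $\tau=\pm4p\eta$ yields Eq. (11).

(ii) Let $S_\varphi$ be the function of Lemma 4 built from $t\mapsto x_L(\varphi,e^t\mathbf v_\varphi)$. Put $\overline S=\langle S_\varphi\rangle$ and $F(t)=\langle\mathbb Ee^{\beta S_\varphi(t)}\rangle$. Lemma 2 and Jensen's inequality give

$$
\mathbb Ee^{p\beta\overline S(t)}\le F(t)^p .
$$

We bound $F$ in two ways. First, Lemma 4 gives $\int_{|t|\le L+1}F\,dt\le CL$. Second, multiplying $\mathbf v_\varphi$ by $e^u$ shifts $t$ by $u$, so Lemmas 3(ii) and 4 give

$$
F(t)\le13\Big\langle R_\varphi\,\mathbb E\int_{-1}^1e^{\beta S_\varphi(t+u)}du\Big\rangle\le CR .
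$$

Combining the two bounds,

$$
\mathbb E\int_{|t|\le L+1}e^{p\beta\overline S(t)}dt\le C\,L\,R^{\,p-1}. \tag{13}
$$

If $\delta_L(\Delta)<\delta$, then Eq. (4) holds with width $\delta$ at some $t_c$. It implies $\overline S(t_c)\ge\Delta\ln(\ell/\delta)$. By Lemma 4, $\overline S(t)\ge\Delta\ln(\ell/\delta)-2$ for $|t-t_c|\le\delta$. The integral in Eq. (13) is then at least $2\delta e^{-2p}(\ell/\delta)^{p\beta\Delta}$, and Markov's inequality gives Eq. (12). ∎

The integral over $t$ in Eq. (13) is what allows the position of the crossover to depend on the shape in an arbitrary way.

### B. Bounds for a fixed shape

We now prove Theorem 1. For given $L$ and $K$, split each coefficient with $|k|\le K$ into independent Gaussian parts,

$$
a_{|k|}\xi_k=a_K\xi_k'+(a_{|k|}^2-a_K^2)^{1/2}\xi_k'' .
$$

This represents the shape (6) as $v=v_*+a_K\sum_{|k|\le K}\xi'_ke_k$, with $v_*$ independent of $\xi'$.

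The norm $\|v_*\|_2$ is an $a_0$-Lipschitz function of standard Gaussians, and its mean is bounded uniformly in $K$. By Gaussian concentration, $\|v_*\|_2^2\le C\ln L$ except with probability $L^{-2}$. We condition on such a $v_*$ and apply the Proposition.

In each case below, the total failure probability is $O(L^{-2})$, so the Borel–Cantelli lemma completes the argument. That lemma uses only the probability for each $L$, so the splitting may depend on $L$.

(a) Take $p=2(B+2)\eta^{-2}\ln L$ and $K=\lceil(p+1/c_\kappa)L/2\rceil=O(L\ln L)$. Lemma 1(i) gives $\Gamma=pL$, so

$$
R^2\le2L+C/a_K^2\le C(L\ln L)^{2s}.
$$

By Eq. (11), $|X-M|\le\eta/2$ at all points of $\ln\mathcal W_L$, except with probability $2L^Be^{-p\eta^2/2}=2L^{-2}$. The Lipschitz bound on $M$ then gives Eq. (7).

For the width, take $\eta=\Delta/2$, and let $\ln\mathcal W_L$ be a grid of spacing $h=L^{-s-1}$ in $[-L-1,L+1]$. Given a crossover of width $\delta\le\ell/2$, there is a grid point on each side of $t_c$ at a distance between $\delta$ and $\delta+h$. Equations (4) and (7) give

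$$
\Delta/2\le2C(L\ln L)^s(\delta+h).
$$

Since $h(L\ln L)^s\to0$, the claim follows.

(b), (c) Suppose that $p$ is fixed, that $\Gamma$ is bounded below, and that $\chi=p\beta\Delta-1>0$. Then $R\le CL/a_K$. The choice

$$
\delta=(a_K/L)^{(p-1)/\chi}L^{-3/\chi}
$$

makes the right-hand side of Eq. (12) $O(L^{-2})$. Hence, almost surely and for all large $L$,

$$
\ln\frac1{\delta_L(\Delta)}\le\frac{p-1}{p\beta\Delta-1}\,\omega(K)+C\ln L . \tag{14}
$$

For (b), take $p=2/\Delta$, $\beta=1-\Delta/4$ and $K=\lceil bL\rceil$. Lemma 1(i) applies, and the prefactor in Eq. (14) equals $2/\Delta$.

For (c), we may assume $b\le1$, since $\omega$ is nondecreasing. Take $p$ from Lemma 1(ii) and set $\beta=\Delta$. The prefactor tends to $1$ as $\Delta\to1$. ∎

## IV. The sharpest possible crossover

The bounds of Theorem 1 cannot be improved without using properties of a particular indicator.

**Theorem 2.** *Let $v_0=\cos$. In each case below there is an indicator such that, for almost every shape, every $\Delta<1$ and all large $L$:*

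*(a) if $a_k=\epsilon(1+k)^{-s}$ with $s>1/2$, then $\delta_L(\Delta)\le CL^{-s}\sqrt{\ln L}$;*

*(b) if $a_k=\epsilon e^{-\rho k^\gamma}$ with $0<\gamma\le1$, then $\ln[1/\delta_L(\Delta)]\ge\rho(L/2)^\gamma-C\ln^2L$.*

*Proof.* The indicator reads off the first harmonic with a linear filter, in the spirit of weighted Birkhoff averages [18]. Let $Q$ be a polynomial of degree less than $L$ with $Q(z)=1$. Define weights by $\sum_{j=1}^Lw_j\zeta^j=(\zeta/z)Q(\zeta)$. Put $x_L=1$ if $|\sum_jw_jy_j|<1$, and $x_L=0$ otherwise.

In terms of the complex Fourier coefficients $\hat v_k$ of $v$,

$$
\sum_jw_jv(\varphi+\theta_j)=\hat v_1e^{i\varphi}+E(\varphi),\qquad D^2:=\langle|E|^2\rangle=\sum_{k\ne1}|\hat v_k|^2|Q(z^k)|^2 .
$$

Almost surely, $\hat v_1\ne0$ and $|\hat v_k|^2\le Ca_{|k|}^2\ln(2+|k|)$ for all $k$. By Chebyshev's inequality, $|E|\le D/\sqrt{1-\Delta}$ for a fraction at least $\Delta$ of the phases. When $D$ is small, the indicator at those phases drops from $1$ to $0$ within a distance $CD$ of $t_c=-\ln|\hat v_1|$. At all phases it is nonincreasing in $t$. Thus $\delta_L(\Delta)\le CD$, and it remains to choose $Q$.

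(a) Fix an integer $m>s$, let $n=\lfloor L/m\rfloor$, and take

$$
Q(\zeta)=\Big[\frac1n\sum_{j=0}^{n-1}(\zeta/z)^j\Big]^m .
$$

Then $|Q(z^k)|\le\min\{1,(2n\|(k-1)\kappa\|)^{-m}\}$.

Consider a block $T\le|k-1|<2T$, with $T=1,2,4,\dots$. The points $(k-1)\kappa$ in the block, together with $0$, are $c_\kappa/4T$-separated modulo one. The sum of $|Q(z^k)|^2$ over the block is therefore at most

$$
2\sum_{i\ge1}\min\Big\{1,\Big(\frac{2T}{c_\kappa n\,i}\Big)^{2m}\Big\}\le C\min\{(T/L)^{2m},\,T/L\}.
$$

In this block $|\hat v_k|^2\le CT^{-2s}\ln(4T)$. Summing over $T$ and using $m>s>1/2$, we find $D^2\le CL^{-2s}\ln L$.

(b) Let $K=\lfloor(L-1)/2\rfloor$ and

$$
Q(\zeta)=\prod_{|k|\le K,\;k\ne1}\frac{\zeta-z^k}{z-z^k}.
$$

This filter removes all harmonics with $|k|\le K$ except $k=1$.

To bound $Q$, put $f(t)=\max\{\ln|1-e^{2\pi it}|,\ \ln(c_\kappa/L)\}$, which has total variation $O(\ln L)$. Koksma's inequality and the discrepancy bound for badly approximable $\kappa$ [19] state that a sum over $N\ge2$ consecutive integers satisfies

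$$
\Big|\sum_kf(t-k\kappa)-N\int_0^1f\Big|\le C\,\mathrm{Var}(f)\ln N ,
$$

uniformly in $t$. Hence $\Phi(t)=\sum_{|k|\le K,\,k\neq1}f(t-k\kappa)$ is constant up to $O(\ln^2L)$.

At $\zeta=e^{2\pi it}$, the numerator of $Q$ has modulus at most $e^{\Phi(t)}$. The denominator has modulus exactly $e^{\Phi(\kappa)}$, because $\|(k-1)\kappa\|\ge c_\kappa/L$. Thus $|Q|\le e^{C\ln^2L}$ on the unit circle. Summing over $|k|>K$ gives $D\le e^{C\ln^2L-\rho(L/2)^\gamma}$. ∎

Theorems 1 and 2 together give the following laws.

| Harmonics $a_k$ | Typical shape | Smallest possible width |
|---|---|---|
| $\epsilon(1+k)^{-s}$ | finitely smooth | $L^{-s+o(1)}$ |
| $\epsilon e^{-\rho k^\gamma}$, $\gamma<1$ | infinitely smooth | $\exp[-(1+o(1))\rho(L/2)^\gamma]$ |
| $\epsilon e^{-\rho k}$ | analytic for $\lvert\mathrm{Im}\,\theta\rvert<\rho$ | $\exp[-(1+o(1))\rho L/2]$ |

The first row holds for every height $0<\Delta<1$. The other two refer to complete crossovers, with $\Delta\to1$ taken after $L\to\infty$. For a fixed $\Delta<1$, Eq. (8) gives the same power of $L$ in the exponent with a larger constant.

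## V. Discussion

We first compare with RD in the chain (1). For $W<W'$, the uniform distributions on $[-W,W]^L$ and $[-W',W']^L$ are at total variation distance $1-(W/W')^L\le L\ln(W'/W)$. Hence $\delta_L(\Delta)\ge\Delta/2L$. This is the elementary version of Refs. [12,13] for the box distribution, and it agrees with the linear growth found for the RD HSC in Ref. [10].

If a QP crossover obeys single-parameter scaling with $\delta_L\propto L^{-1/\nu}$, Theorem 1(a) gives

$$
\nu\ge1/s .
$$

As $s\to1/2$, this tends to the bound $\nu\ge2$ of Ref. [12]. At $s=1$ it is the Harris–Luck bound. For $s>1$, Theorem 2 shows that $\nu\ge1$ does not hold for all indicators.

Next, consider the rates reported in Ref. [10]. For the golden ratio and $\Delta=0.8$, Eq. (8) gives $\lambda\le6.4\rho$. The entanglement rates $\lambda\approx0.066$–$0.068$ therefore cannot persist for typical analytic deformations with $\rho\le0.01$, however small $\epsilon$ is. There is no conflict with the data, since for small $\epsilon$ our bounds become restrictive only at large $L$.

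If the deformation is allowed to depend on $L$, an exponentially small one suffices. In the Proposition, take $v_*=\cos$ and $a=e^{-\lambda'L}$, with $p$, $\beta$ and $K$ as in the proof of Theorem 1(b). For any $0<\lambda'<\Delta\lambda/2$, Eq. (12) shows that a crossover of width below $e^{-\lambda L}$ has exponentially small probability.

Two questions remain open. First, we do not determine the asymptotic sharpness of the exactly undeformed cosine chains. No bound valid for all indicators can do so, because for $v=\cos$ two neighboring fields determine $W$ exactly:

$$
h_j^2+h_{j+1}^2-2\cos(2\pi\kappa)\,h_jh_{j+1}=W^2\sin^2(2\pi\kappa).
$$

A suitable function of the fields then has a crossover of zero width. This also shows that "almost every shape" cannot be replaced by "every shape".

Second, the indicators of Theorem 2 are filters of the fields. We do not claim that the gap ratio or the entanglement entropy saturates the bounds.

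## VI. Conclusions

In this work, we have derived rigorous and optimal limits on the sharpness of the ETH-MBL crossover in QP chains of typical shape. The limits hold for the standard indicators in interacting Hamiltonian and Floquet models, whether or not the crossover drifts with system size. Exponential sharpening is not a general consequence of quasiperiodicity. For typical shapes it requires exponentially decaying harmonics, and its rate is bounded in terms of their decay rate. If it persists for the exact cosine, it is destroyed by arbitrarily weak smooth deformations. Comparing shapes with different $s$ or $\rho$ would show how close physical indicators come to these limits.

## Appendix A: Sampling a band of harmonics

We prove Lemma 1. Pass unitarily to the basis $e^{ik\theta}$. The columns of $A_\varphi$ become $e^{ik\varphi}u_k$ with $u_k=(z^{kj})_{j=1}^L$, and $G=\sum_{|k|\le K}u_ku_k^\dagger$. The phase average removes the off-diagonal entries of $P_\varphi$. The diagonal entries are

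$$
\pi_k=u_k^\dagger G^{-1}u_k=\max_{\deg Q<L}\frac{|Q(z^k)|^2}{\sum_{|k'|\le K}|Q(z^{k'})|^2}. \tag{A1}
$$

(i) We use the Montgomery–Vaughan inequality [20]. If points $t_j$ are $d$-separated modulo one, then a sum over $N$ consecutive integers satisfies

$$
\sum_k\Big|\sum_jc_je^{2\pi ikt_j}\Big|^2\ge(N-1/d)\sum_j|c_j|^2 .
$$

With $t_j=j\kappa$ and $d=c_\kappa/L$, it gives $G\ge pL$. Hence $\pi_k\le|u_k|^2/pL=1/p$.

(ii) We claim that there is $C$ such that, for all large $L$, every $k_0$ and every $Q$ of degree less than $L$,

$$
\max_{|\zeta|=1}|Q(\zeta)|\le C\max_{|k|\le K,\;k\ne k_0}|Q(z^k)| . \tag{A2}
$$

Given Eq. (A2), Eq. (A1) yields $\pi_k\le1/(1+C^{-2})$. The $\ell^2$ norm of the coefficients of $Q$ is at most its maximum on the circle, so also $G\ge C^{-2}$. This proves (ii).

We establish Eq. (A2) by Beurling's compactness argument [21]. If it fails, there are polynomials $Q_L$, along a sequence $L\to\infty$, with

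$$
\max_{|\zeta|=1}|Q_L|=|Q_L(e^{2\pi it_L})|=1,
$$

whose values at the nodes $z^k$, $k\ne k_0(L)$, tend to zero uniformly. The entire functions

$$
f_L(w)=e^{-i\pi w(L-1)/L}\,Q_L\big(e^{2\pi i(t_L+w/L)}\big)
$$

satisfy $|f_L(0)|=1$ and $|f_L(w)|\le e^{\pi|\mathrm{Im}\,w|}$. In the variable $w$, the nodes form a real set $\Lambda_L$ that is $c_\kappa/3$-separated, since $N\le3L$. Along a subsequence, $f_L\to f$ locally uniformly and $\Lambda_L\to\Lambda$ locally. The limit $f$ obeys the same bounds and vanishes on $\Lambda$.

To count the points of $\Lambda$, fix $r\ge1$. Successive continued-fraction denominators of $\kappa$ have ratio at most $1/c_\kappa$. For large $L$, one of them therefore satisfies $c_\kappa L/\sqrt r\le q\le L/\sqrt r$.

By the Denjoy–Koksma inequality [22], any $q$ consecutive multiples of $\kappa$ place at least $2rq/L-2$ points in any arc of length $2r/L$. The band contains $\lfloor N/q\rfloor$ disjoint blocks of $q$ consecutive integers. Hence

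$$
\#(\Lambda_L\cap[-r,r])\ge\frac{2r(N-q)}L-\frac{2N}q-1\ge4br-C\sqrt r .
$$

The same bound holds for $\Lambda$. Let $n(r)$ count the zeros of $f$ in $|w|\le r$. Jensen's formula gives

$$
4bT-O(\sqrt T)\le\int_0^T\frac{n(r)}r\,dr\le\frac1{2\pi}\int_0^{2\pi}\pi T|\sin\alpha|\,d\alpha=2T .
$$

Since $b>1/2$, this is a contradiction for large $T$. ∎

## Appendix B: Gaussian inequalities

### 1. Proof of Lemma 2

This is a Gaussian form of the geometric Brascamp–Lieb inequality with a continuous index [23]. We include the heat-flow proof, following Ref. [24].

Put $u_\varphi(\tau,y)=\ln\mathbb Ee^{f_\varphi(y+\sqrt\tau\xi)}$. For $\tau>0$ this function is smooth, with derivatives bounded uniformly in $y$ and $\varphi$. It satisfies

$$
2\partial_\tau u_\varphi=\nabla^2u_\varphi+|\nabla u_\varphi|^2,\qquad P_\varphi\nabla u_\varphi=\nabla u_\varphi .
$$

Let $U=p\langle u_\varphi\rangle$. For any unit vector $e$, the Cauchy–Schwarz inequality gives

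$$
|e\cdot\nabla U|^2=|p\langle P_\varphi e\cdot\nabla u_\varphi\rangle|^2\le p\langle|P_\varphi e|^2\rangle\;p\langle|\nabla u_\varphi|^2\rangle\le p\langle|\nabla u_\varphi|^2\rangle .
$$

Hence $2\partial_\tau e^U\ge\nabla^2e^U$, so $\mathbb E\exp U(\tau,\sqrt{1-\tau}\,\xi)$ is nondecreasing on $0<\tau\le1$.

As $\tau\to0$, $U(\tau,\cdot)$ converges to $p\langle f_\varphi\rangle$ boundedly and almost everywhere. The expectation therefore tends to $\mathbb Ee^{p\langle f_\varphi\rangle}$. At $\tau=1$ it equals $\exp(p\langle\ln\mathbb Ee^{f_\varphi}\rangle)$. ∎

### 2. Proof of Lemma 3

Linear maps commute with dilations, so we may take $\Sigma=1$. The density of $e^{-u}Y$ at $y$ is $(2\pi)^{-L/2}e^{\psi(u)}$, where

$$
\psi(u)=Lu-\tfrac12|e^uy-\mu|^2 .
$$

(i) This is the Fisher information argument of Refs. [12,13]. For $y=\mu+\xi$, we have $\psi'(0)=L-|\xi|^2-\xi\cdot\mu$, which has mean zero and variance $R^2$. The derivative at $t=0$ therefore has modulus $|\mathbb E[(f-\tfrac12)\psi'(0)]|\le R/2$. Replacing $f$ by $f(e^t\,\cdot)$ covers all $t$.

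(ii) Let $u_0=1/4R<0.18$ and $\varrho=e^u|y|$. Since $|\mu|\le R$ and $L\le R^2/2$,

$$
\psi'(u)\le R^2/2-\varrho^2+\varrho R,\qquad\psi''(u)\ge-2\varrho^2-\varrho R .
$$

If $|y|\ge3R$, then $\varrho\ge2R$ on $[-u_0,0]$. Thus $\psi'<0$ and $\psi(u)\ge\psi(0)$ on that interval.

If $|y|<3R$, then $\varrho\le4R$ and $\psi''\ge-36R^2$ on $[-u_0,u_0]$. On the half of this interval where $u\psi'(0)\ge0$, we get $\psi(u)\ge\psi(0)-9/8$.

In both cases,

$$
e^{\psi(0)}\le4e^{9/8}R\int_{-u_0}^{u_0}e^{\psi(u)}du\le13R\int_{-1}^1e^{\psi(u)}du .
$$

Multiplying by $f(y)$ and integrating over $y$ proves the claim. ∎

## Appendix C: Locating a step

We prove Lemma 4. The function $S$ is the convolution of $x-\frac12$ with the odd kernel $u^{-1}\mathbf 1_{\delta<|u|<\ell}$. This kernel has total variation $4/\delta$, which gives the Lipschitz bound.

The integral bound is a local form of Zygmund's theorem on conjugate functions [25]. By covering $I$ with intervals of length $\ell$ and rescaling, it suffices to treat $\ell=1$ and $I=[-\frac12,\frac12]$. For $\mathrm{Im}\,\zeta\ge0$, define

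$$
\Psi(\zeta)=\int_{-2}^2\frac{x(t')-\frac12}{\zeta+i\delta-t'}\,dt' .
$$

This function is bounded and analytic, with $|\mathrm{Im}\,\Psi|\le\pi/2$ and $|\Psi(i)|\le2$.

On the real axis, $\mathrm{Re}\,\Psi$ has the kernel $u/(u^2+\delta^2)$. We compare it with the kernel of $S$ on the regions $|u|\le\delta$, $\delta<|u|<1$ and $1\le|u|\le\frac52$. For $t\in I$, this gives

$$
|S(t)-\mathrm{Re}\,\Psi(t)|\le\tfrac12\big(\ln2+\ln2+2\ln\tfrac52\big)=\ln5 .
$$

The bound on $\mathrm{Im}\,\Psi$ implies $\mathrm{Re}\,e^{\beta\Psi}\ge\cos(\pi\beta/2)\,e^{\beta\,\mathrm{Re}\,\Psi}$. The Poisson formula at $\zeta=i$ then yields

$$
\cos\frac{\pi\beta}2\int_{\mathbb R}\frac{e^{\beta\,\mathrm{Re}\,\Psi(t)}}{\pi(1+t^2)}\,dt\le\mathrm{Re}\,e^{\beta\Psi(i)}\le e^2 .
$$

Restricting the integral to $I$ completes the proof. ∎

## References

[1] J. M. Deutsch, Phys. Rev. A **43**, 2046 (1991); M. Srednicki, Phys. Rev. E **50**, 888 (1994).

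[2] I. V. Gornyi, A. D. Mirlin, and D. G. Polyakov, Phys. Rev. Lett. **95**, 206603 (2005); D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[3] V. Oganesyan and D. A. Huse, Phys. Rev. B **75**, 155111 (2007).

[4] P. Sierant, M. Lewenstein, A. Scardicchio, L. Vidmar, and J. Zakrzewski, Rep. Prog. Phys. **88**, 026502 (2025).

[5] S. Iyer, V. Oganesyan, G. Refael, and D. A. Huse, Phys. Rev. B **87**, 134202 (2013).

[6] M. Schreiber *et al.*, Science **349**, 842 (2015).

[7] V. Khemani, D. N. Sheng, and D. A. Huse, Phys. Rev. Lett. **119**, 075702 (2017).

[8] Y.-J. Liu and C. Cheng, arXiv:2609.15323.

[9] A. S. Aramthottil, T. Chanda, P. Sierant, and J. Zakrzewski, Phys. Rev. B **104**, 214201 (2021).

[10] P. R. N. Falcão, A. S. Aramthottil, P. Sierant, and J. Zakrzewski, Phys. Rev. B **110**, 184209 (2024), arXiv:2408.02590.

[11] K. Pawlik, M. Prodius, P. R. N. Falcão, and J. Zakrzewski, arXiv:2601.09494.

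[12] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[13] A. Chandran, C. R. Laumann, and V. Oganesyan, arXiv:1509.04285.

[14] J. M. Luck, Europhys. Lett. **24**, 359 (1993).

[15] S.-X. Zhang and H. Yao, arXiv:1805.05958; Y.-T. Tu, D. Vu, and S. Das Sarma, arXiv:2207.05051.

[16] V. Chulaevsky, arXiv:1101.4892.

[17] V. Chulaevsky and S. Sodin, arXiv:1906.05752.

[18] S. Das and J. A. Yorke, Nonlinearity **31**, 491 (2018).

[19] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[20] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[21] A. Beurling, *Collected Works*, Vol. 2 (Birkhäuser, 1989).

[22] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979).

[23] F. Barthe, in *Geometric Aspects of Functional Analysis*, Lecture Notes in Mathematics Vol. 1850 (Springer, 2004).

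[24] E. A. Carlen, E. H. Lieb, and M. Loss, J. Geom. Anal. **14**, 487 (2004); J. Bennett, A. Carbery, M. Christ, and T. Tao, Geom. Funct. Anal. **17**, 1343 (2008).

[25] A. Zygmund, *Trigonometric Series* (Cambridge University Press, 1959), Chap. VII.
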